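# Soundness and Completeness of Realizability Logic Done Directly

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the realizability logic of Meyer, Tepe, and Wolff is sound and complete. The existing proof passes through Hoare logic: it obtains a Hoare derivation for a program and then converts it into a derivation for the sketch. We read the derivation off the parse tree of the program instead. The semantics enters through a single lemma on how languages act on predicates. The same pointwise reasoning also yields backtracking freedom for realization logic, without appeal to the completeness of that logic.

## 1 Introduction

A task in semantics-guided synthesis [5] asks whether a grammar generates a program that meets a specification. Meyer, Tepe, and Wolff [9] introduced *realizability logic* to answer this question for all programs of the grammar at once. Its triples ⟨R⟩ σ ⟨S⟩ relate a sketch σ to finite sets of predicates R and S. A triple is valid if each predicate in S can be established from some predicate in R by some completion of σ. The central theorem of [9] says that the derivable triples are exactly the valid ones.

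The completeness proof in [9] makes a detour through a second calculus. It fixes a suitable program and invokes the completeness of Hoare logic, for which it outlines an argument that collects the reachable states at every line of code. It then replays the Hoare derivation in realizability logic and reinserts the non-terminals. The soundness proof uses Hoare logic as well.

Our contribution is a proof without this detour. Write r·A for the result of running all executions of a language A from a predicate r. Everything rests on monotonicity and the identity

  (r·A)·B = r·AB.

Read from left to right, the identity composes two guarantees, which is what soundness needs. Read from right to left, it supplies intermediate assertions and loop invariants, which is what completeness needs. With these assertions, the parse tree of a correct program is already a derivation for the sketch.

Consider the sketch N\* with N ::= inc | N;N, where inc increments an integer. To get from {0} to the even numbers, take the program p = (inc;inc)\*. The invariant is {0}·p = {0, 2, 4, …}, and the assertion between the increments is {1, 3, 5, …}. Each node of the parse tree contributes the rule for its constructor, and one use of the rule of consequence weakens the invariant to the postcondition.

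The identity is classical, and the use of strongest postconditions goes back to Cook [3]. Our point is that they can be applied to the grammar itself, and that nothing else is then needed. We provide:

- A direct proof of soundness and completeness in the full generality of [9], with arbitrary states, failing commands, and recursive grammars (Section 3). It assumes no result about program logics.
- As a supplement, a direct proof of backtracking freedom for realization logic (Section 4).

## 2 Preliminaries

We work in the setting of [9].

### 2.1 Parameters

Fix a set *States* and a set COM of commands. A *predicate* is a set of states or the element *fail*. The order ⪯ on predicates is inclusion, with *fail* on top. Every family of predicates has a join ⊔, which is *fail* if some member is *fail* and the union otherwise.

A command c maps each state x to a predicate ⟦c⟧(x). It acts on predicates by ⟦c⟧(*fail*) = *fail* and ⟦c⟧(r) = ⊔{⟦c⟧(x) | x ∈ r} for r ≠ *fail*.

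### 2.2 Programs

Programs are regular expressions over COM:

  p ::= c | p;p | p+p | p\*.

The *executions* of p are the words in its language. They act on predicates by ⟦ε⟧(r) = r and ⟦uv⟧(r) = ⟦v⟧(⟦u⟧(r)). For a language A of executions, define

  r·A = ⊔{⟦w⟧(r) | w ∈ A}.

To the right of the dot, a program stands for its language. The Hoare triple {r} p {s} is valid if ⟦w⟧(r) ⪯ s for all executions w of p. This is the same as r·p ⪯ s.

**Lemma 1.** *The predicate r·A is monotone in r and in A, and (r·A)·B = r·AB.*

*Proof.* Commands preserve arbitrary joins, that is, ⟦c⟧(⊔ₖ rₖ) = ⊔ₖ ⟦c⟧(rₖ). Indeed, if some rₖ is *fail*, then both sides are *fail*. Otherwise, both sides are the join of ⟦c⟧(x) over all x ∈ ⋃ₖ rₖ. Hence executions preserve joins too, and so they are monotone. This gives monotonicity in r and

  (r·A)·B = ⊔{⟦v⟧(⟦u⟧(r)) | u ∈ A, v ∈ B} = r·AB.

Monotonicity in A holds by definition. ∎

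## 3 Realizability Logic

### 3.1 Sketches

Sketches are programs that may contain non-terminals:

  σ ::= c | σ;σ | σ+σ | σ\* | N.

Each non-terminal N has a set prod(N) of sketches as its productions, and these may be recursive. The set drv(σ) of programs derivable from σ is defined inductively:

- c ∈ drv(c).
- If p ∈ drv(σ) and q ∈ drv(τ), then p;q ∈ drv(σ;τ), p+q ∈ drv(σ+τ), and p\* ∈ drv(σ\*).
- If p ∈ drv(σ) and σ ∈ prod(N), then p ∈ drv(N).

A *parse tree* is a derivation of p ∈ drv(σ) from these clauses.

### 3.2 Soundness and Completeness

A *selection* is a finite set of predicates. We write R ⪯ₐ S if every s ∈ S has some r ∈ R with r ⪯ s. We abbreviate ⟨{r}⟩ to ⟨r⟩.

Given a triple ⟨R⟩ σ ⟨S⟩ and s ∈ S, a *witness for s* is a pair (r, p) with

  r ∈ R,  p ∈ drv(σ),  r·p ⪯ s.

The triple is *valid*, written ⊨ ⟨R⟩ σ ⟨S⟩, if every s ∈ S has a witness. We write ⊢ ⟨R⟩ σ ⟨S⟩ if it is derivable with the following rules. They are the rules of [9], including EMPTY from the appendix of that paper.

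| Rule | Premises | Conclusion |
|---|---|---|
| COM | ⟦c⟧(r) ⪯ s | ⟨r⟩ c ⟨s⟩ |
| SEQ | ⟨R⟩ σ ⟨T⟩ and ⟨T⟩ τ ⟨S⟩ | ⟨R⟩ σ;τ ⟨S⟩ |
| DEM | ⟨r⟩ σ ⟨S⟩ and ⟨r⟩ τ ⟨S⟩ | ⟨r⟩ σ+τ ⟨S⟩ |
| LOOP | ⟨i⟩ σ ⟨i⟩ | ⟨i⟩ σ\* ⟨i⟩ |
| ANG | ⟨R⟩ σ ⟨S⟩ and σ ∈ prod(N) | ⟨R⟩ N ⟨S⟩ |
| CSQ | R ⪯ₐ R′, ⟨R′⟩ σ ⟨S′⟩, and S′ ⪯ₐ S | ⟨R⟩ σ ⟨S⟩ |
| GATHER | ⟨R₁⟩ σ ⟨S₁⟩ and ⟨R₂⟩ σ ⟨S₂⟩ | ⟨R₁∪R₂⟩ σ ⟨S₁∪S₂⟩ |
| EMPTY | none | ⟨R⟩ σ ⟨∅⟩ |

**Theorem 2 (Sound-And-Complete).** *⊢ ⟨R⟩ σ ⟨S⟩ if and only if ⊨ ⟨R⟩ σ ⟨S⟩.*

*Proof. Soundness.* By induction on the derivation, we find a witness for each s in the postcondition of the conclusion.

- COM: take (r, c). EMPTY: there is no s.
- ANG, GATHER: s is in the postcondition of a premise. Keep its witness.
- CSQ: take s′ ∈ S′ with s′ ⪯ s, a witness (r′, p) for s′, and r ∈ R with r ⪯ r′. Then r·p ⪯ r′·p ⪯ s.
- SEQ: take a witness (t, q) for s, and then a witness (r, p) for t. Then r·(p;q) = (r·p)·q ⪯ t·q ⪯ s.
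- DEM: the two witnesses for s have the form (r, p) and (r, q). Then r·(p+q) = r·p ⊔ r·q ⪯ s.
- LOOP: here s = i, with a witness (i, p). As i·pⁿ⁺¹ = (i·p)·pⁿ ⪯ i·pⁿ and i·p⁰ = i, we get i·p\* = ⊔ₙ i·pⁿ ⪯ i.

*Completeness.* We show, for all predicates r and s, that

  p ∈ drv(σ) and r·p ⪯ s imply ⊢ ⟨r⟩ σ ⟨s⟩.  (∗)

The induction is on the parse tree of p ∈ drv(σ).

- σ = c. Apply COM.
- σ = N. Apply the hypothesis to the production used at the root, and then ANG.
- σ = σ₁+σ₂ and p = p₁+p₂. We have r·pₖ ⪯ r·p ⪯ s for k = 1, 2. Apply the hypothesis twice, and then DEM.
- σ = σ₁;σ₂ and p = p₁;p₂. Let t = r·p₁, so that t·p₂ = r·p ⪯ s. The hypothesis gives ⟨r⟩ σ₁ ⟨t⟩ and ⟨t⟩ σ₂ ⟨s⟩. Apply SEQ.
- σ = τ\* and p = q\*. Let i = r·q\*. Since q\*q ⊆ q\*, we have i·q = r·(q\*q) ⪯ i. The hypothesis gives ⟨i⟩ τ ⟨i⟩. Since ε ∈ q\*, we have r ⪯ i ⪯ s. Apply LOOP and CSQ.

Now let ⟨R⟩ σ ⟨S⟩ be valid. By (∗), each of the finitely many s ∈ S has a derivable triple ⟨r⟩ σ ⟨s⟩ with r ∈ R. Start from ⟨R⟩ σ ⟨∅⟩, given by EMPTY, and add these triples with GATHER. The result is ⟨R⟩ σ ⟨S⟩. ∎

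### 3.3 Discussion

*On the simplification.* Lemma 1 and the text above are the entire proof. Our soundness argument and the final gathering follow the pattern of [9]. The saving lies in (∗), which replaces three steps: proving Hoare logic complete, replaying a Hoare derivation, and reinserting the non-terminals. No second calculus and no program locations appear, and no derivation is ever transformed. Recursive grammars need no extra care, because parse trees are finite.

*On the assumptions.* States and *fail* occur only in the check that commands preserve joins. The theorem therefore holds, with the same proof, over any complete lattice of predicates on which commands preserve arbitrary joins.

## 4 Realization Logic

Realization logic [9] rewrites a proof outline until only a program remains. Its guarantee of backtracking freedom is derived in [9] from a completeness theorem for rewriting, which takes nested inductions, and from separate lemmas for choices and loops. We avoid these by recording the witnesses of Theorem 2 inside the outline. Nothing in Section 3 depends on this section.

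*Outlines.* Proof outlines have the form

  o ::= ⟨R⟩c⟨S⟩ | o;o | o+o | ⟨R⟩o\*⟨S⟩ | N(o | … | o).

For commands and loops, pre(o) and post(o) are the displayed selections. A sequence inherits pre from its first part and post from its second. Choices and non-terminals take the union over their components. Erasing annotations and alternatives gives the sketch sk(o).

Outlines are well formed in the expected sense. The parts of a sequence agree on the intermediate selection, the branches of a choice agree on pre and post, and a loop body has pre equal to post. The alternatives of N are outlines for productions of N.

The outline o[pre := R] has R as its precondition. The replacement descends into the first part of a sequence and into all components of a choice or non-terminal, and it stops at commands and loops. The outline o[post := S] is defined symmetrically.

We write ⊢ o if o is built by the rules of Section 3.2, read as follows.

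- COM, SEQ, DEM, LOOP, and ANG apply the corresponding constructor.
- CSQ replaces pre and post.
- EMPTY gives any outline with postcondition ∅.
- GATHER *merges* two outlines of the same sketch by taking the union of corresponding selections. Under a non-terminal, it merges the alternatives for a common production and keeps all others.

*Rewriting.* We need only the following rules for the relation ⇝.

| Rule | Step | Condition |
|---|---|---|
| RCOM | ⟨R⟩c⟨S⟩ ⇝ ⟨r⟩c⟨s⟩ | ⟦c⟧(r) ⪯ s |
| RSELECT | N(…, o, …) ⇝ o | o is an alternative |
| RSEQL | o₁;o₂ ⇝ o₁′;o₂ | o₁ ⇝ o₁′ with post unchanged |
| RSEQR | o₁;o₂ ⇝ o₁[post := pre(o₂′)];o₂′ | o₂ ⇝ o₂′ |
| RDEM | o₁+o₂ ⇝ o₁′+o₂′ | oₖ ⇝ oₖ′, with a common pre {r} and a common post |
| RLOOP | ⟨R⟩o\*⟨S⟩ ⇝ ⟨r⟩o′\*⟨s⟩ | o ⇝ o′, pre(o′) = post(o′) = {i}, and r ⪯ i ⪯ s |
| RTRANS | o ⇝ o″ | o ⇝ o′ and o′ ⇝ o″ |

The rules also require that a selection R is replaced only by some R′ with R ⪯ₐ R′. We only ever replace a selection by a subset, so this always holds.

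Two points here are readings of [9]. First, that paper does not define how to replace an assertion of a compound outline. We follow its introductory example, where a new postcondition is passed to every alternative. Second, the printed loop rule matches only loops whose outer assertions equal the invariant. The proof in [9] applies it to arbitrary loops and follows it by the rule of consequence. Our RLOOP is this combined step.

**Theorem 3 (Backtracking Freedom).** *Let ⊢ o and s ∈ post(o). Then there are r ∈ pre(o) and an outline π with pre(π) = {r} and post(π) = {s} such that o ⇝ π and sk(π) ∈ drv(sk(o)). Moreover, r·sk(π) ⪯ s.*

The proof is in Appendix A.

## 5 Related Work

The two logics and Theorems 2 and 3 are due to Meyer, Tepe, and Wolff [9], whose proofs are the only earlier ones we know. They also define a strongest postcondition for sketches. It is a tool for verification conditions and is complete only if the user supplies complete annotations. Our r·p concerns a single program and needs no annotations.

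Completeness through strongest postconditions is Cook's method [3]. Möller and Struth [10] give algebraic soundness and completeness proofs for Hoare logic in modal Kleene algebra. Baldan, Bruni, Ranzato, and Rigo [2] prove completeness for regular commands with an additive semantics by deriving the postcondition inductively. Lemma 1 is part of the familiar fact that predicates form a module over the quantale of languages, in the sense of Abramsky and Vickers [1]. We claim no novelty for these ingredients.

Mamouras [8] gives complete Hoare calculi for angelic choices that are resolved at run time, whereas a sketch is resolved beforehand. Unrealizability logic [4] quantifies universally over the programs of a grammar. Kim, Nagy, Reps, and D'Antoni [6] show that a complete compositional logic for that setting has to track unboundedly many executions together. The existential quantifier in realizability logic is what lets us follow one parse tree. For the algebraic view of Hoare triples in general, see Kozen [7].

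## References

[1] S. Abramsky and S. Vickers. Quantales, observational logic and process semantics. *Mathematical Structures in Computer Science* 3(2), 1993.

[2] P. Baldan, R. Bruni, F. Ranzato, and D. Rigo. The program logic of abstract interpretation. arXiv:2601.20370, 2026.

[3] S. A. Cook. Soundness and completeness of an axiom system for program verification. *SIAM Journal on Computing* 7(1), 1978.

[4] J. Kim, L. D'Antoni, and T. Reps. Unrealizability logic. POPL 2023. arXiv:2211.07117.

[5] J. Kim, Q. Hu, L. D'Antoni, and T. Reps. Semantics-guided synthesis. POPL 2021.

[6] J. Kim, S. Nagy, T. Reps, and L. D'Antoni. Semantics of sets of programs. arXiv:2410.16102.

[7] D. Kozen. On Hoare logic and Kleene algebra with tests. *ACM Transactions on Computational Logic* 1(1), 2000.

[8] K. Mamouras. Synthesis of strategies using the Hoare logic of angelic and demonic nondeterminism. *Logical Methods in Computer Science* 12(3:6), 2016.

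[9] R. Meyer, J. Tepe, and S. Wolff. Realizability in semantics-guided synthesis done eagerly. arXiv:2403.05607, 2024.

[10] B. Möller and G. Struth. Algebras of modal operators and partial correctness. *Theoretical Computer Science* 351(2):221–239, 2006.

## A Proofs for Section 4

The appendix of [9] extracts singleton outlines from choices and from loops. We extend this idea to whole outlines. A *thread of o from r to s* is defined inductively:

1. ⟨r⟩c⟨s⟩ is a thread of ⟨R⟩c⟨S⟩ if r ∈ R, s ∈ S, and ⟦c⟧(r) ⪯ s.
2. π₁;π₂ is a thread of o₁;o₂ if π₁ is a thread of o₁ from r to some t, and π₂ is a thread of o₂ from t to s.
3. π₁+π₂ is a thread of o₁+o₂ if each πₖ is a thread of oₖ from r to s.
4. ⟨r⟩π\*⟨s⟩ is a thread of ⟨R⟩o\*⟨S⟩ if r ∈ R, s ∈ S, and π is a thread of o from i to i with r ⪯ i ⪯ s.
5. A thread of an alternative is a thread of N(…), with the same endpoints.

By induction on this definition, a thread π of o from r to s satisfies r ∈ pre(o), s ∈ post(o), pre(π) = {r}, post(π) = {s}, and sk(π) ∈ drv(sk(o)). It also satisfies r·sk(π) ⪯ s, by the inequalities in the soundness proof of Theorem 2.

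**Lemma 4.** *Let π be a thread of o from r to s.*

*(a) π is a thread of every merge of o with another outline.*

*(b) If r′ ∈ R and r′ ⪯ r, then π[pre := {r′}] is a thread of o[pre := R] from r′ to s. If s′ ∈ S and s ⪯ s′, then π[post := {s′}] is a thread of o[post := S] from r to s′.*

*Proof.* For (a), merging only enlarges selections and adds alternatives, and all five clauses are preserved by this. For (b), follow the recursion that defines the replacement. It ends at commands and loops. There the new endpoint lies in the new selection, and the inequalities in clauses 1 and 4 persist by monotonicity and transitivity. ∎

*Proof of Theorem 3.* It suffices to show that o has a thread to s, and that an outline rewrites to each of its threads.

*Existence.* We use induction on ⊢ o.

- COM, LOOP, and ANG are clauses 1, 4, and 5. For EMPTY there is no s.
- SEQ: take a thread of o₂ to s, say from t. Since t ∈ pre(o₂) = post(o₁), there is a thread of o₁ to t. Use clause 2.
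- DEM: the threads of the two branches start in the same predicate, because the precondition is a singleton. Use clause 3.
- GATHER: s lies in the postcondition of a premise. Use Lemma 4(a).
- CSQ: take s′ ⪯ s in the old postcondition, a thread from some r′ to s′, and r ⪯ r′ in the new precondition. Use both parts of Lemma 4(b).

*Rewriting.* Let π be a thread of o, where o need not be derivable. We show o ⇝ π by induction on the shape of o, ignoring annotations.

- Commands: apply RCOM.
- Choices and loops: apply the hypothesis, and then RDEM or RLOOP.
- Non-terminals: RSELECT leads to the alternative containing π. Apply the hypothesis and RTRANS.
- Sequences: let π = π₁;π₂ with intermediate predicate t. The hypothesis and RSEQR give o₁;o₂ ⇝ o₁[post := {t}];π₂. By Lemma 4(b), π₁ is still a thread of o₁[post := {t}], which has the same shape as o₁. The hypothesis, RSEQL, and RTRANS now give o₁;o₂ ⇝ π₁;π₂. ∎
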